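\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Om}[2]{\ensuremath{\overline\Omega_{#1}\mathsf{#2}}}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title{Equidivisible profinite semigroups and their coproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that a profinite semigroup is equidivisible if and only if
  its continuous homomorphisms onto finite semigroups lift to the
  two-sided connected expansion, and that the liftings can be taken
  continuous when the semigroup is finitely generated. We also
  determine the pseudovarieties $\pv V$ for which finite
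  $\pv V$-coproducts preserve equidivisibility. Apart from the
  pseudovarieties of local groups of bounded index, they are those
  satisfying $\pv V=\pv{LI}\malcev\pv V$. Both results extend the
  characterization of equidivisible pseudovarieties due to Almeida and
  Costa. An explicit example shows that neither finiteness hypothesis
  can be dropped, and an exact criterion is given for infinite
  coproducts.
\end{abstract}

\maketitle

\section{Introduction}

Profinite semigroups are the inverse limits of finite semigroups. Those
that are free relative to a pseudovariety $\pv V$ encode the regular
languages recognized in $\pv V$, and it is often useful to know which
combinatorial properties of words remain valid in them. For the
background on this subject, we rely on the
books~\cite{Almeida,RS}.

One such property is equidivisibility. A semigroup is
\emph{equidivisible} when any two factorizations $uv=xy$ of one of its
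elements have a common refinement. The notion goes back to
Levi~\cite{Levi}. McKnight and Storey~\cite{MS} showed that completely
simple semigroups have this property and that free products preserve it.

Almeida and Costa~\cite{AC17} call a pseudovariety $\pv V$
\emph{equidivisible} when its finitely generated free pro-$\pv V$
semigroups are. They proved that this happens exactly when $\pv V$
consists of completely simple semigroups or
$\pv V=\pv{LI}\malcev\pv V$. They also showed that the latter equation
amounts to closure under the two-sided Karnofsky-Rhodes expansion, and
to closure under the coarser two-sided connected expansion. The theorem
was extended to infinite alphabets in~\cite{AC23} and to semigroupoids
in~\cite{ACG}.

The closest work on semigroups that are not relatively free
is~\cite{AC23}. There, equidivisibility is characterized by means of
liftings to the Karnofsky-Rhodes expansion, for profinite semigroups that
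are finitely generated and letter super-cancellative. Such liftings
cannot describe the general case: a nontrivial finite group with a zero
adjoined is equidivisible but is not a \emph{KR-cover}, that is, it lacks
the lifting property. The same paper proves, for
$\pv V=\pv{LI}\malcev\pv V$, that $\pv V$-coproducts preserve the class
of KR-covers, and that finite $\pv V$-coproducts preserve the class of
finitely generated letter super-cancellative equidivisible semigroups.
This leads to two questions. Which profinite semigroups are
equidivisible, and when is equidivisibility itself preserved by
coproducts?

In this paper we answer both questions. An arbitrary profinite semigroup
$S$ is equidivisible if and only if every continuous homomorphism from
$S$ onto a finite semigroup $T$ lifts to the connected expansion of $T$.
If $S$ is finitely generated, then there is a canonical lifting which is
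continuous (Theorem~\ref{t:lifting}). Neither relative freeness nor any
form of cancellation is assumed.

As for coproducts, we prove that, if $\pv V=\pv{LI}\malcev\pv V$, then
every finite $\pv V$-coproduct of equidivisible pro-$\pv V$ semigroups is
equidivisible. Infinitely many factors are allowed if all but finitely
many of them are finitely generated (Corollary~\ref{c:finite}). The case
of monogenic free factors is the equidivisibility of $\pv V$. The only
other pseudovarieties for which finite coproducts preserve
equidivisibility are those of local groups of bounded index
(Theorem~\ref{t:classification}).

One would like to remove the two remaining finiteness hypotheses, but
this turns out to be impossible. We construct a metrizable equidivisible
pro-$\pv{LI}$ semigroup with a three-element quotient admitting no
continuous lifting. The $\pv V$-coproduct of countably many copies of it
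is not equidivisible, for any $\pv V$ containing $\pv{LI}$
(Theorem~\ref{t:example} and Corollary~\ref{c:infinite}). The precise
condition governing infinite coproducts is a uniform bound on certain
finite quotients of the factors (Theorem~\ref{t:criterion}).

Our approach builds on the connected expansion of~\cite{AC17} and on the
quasi-order of factorizations studied in~\cite{ACCZ}. For coproducts, we
adapt the transition edges of the Karnofsky-Rhodes expansion, labeling
edges by the blocks of an element of a free product instead of by
letters.

\section{Preliminaries}

Semigroups are nonempty, and finite semigroups are discrete. We write
$S^I$ for the result of adjoining a new identity $I$ to a semigroup $S$,
and homomorphisms are extended by $I\mapsto I$. If $S$ is profinite, then
$I$ is an isolated point of $S^I$, and $s^\omega$ denotes the idempotent
in the closed subsemigroup generated by $s\in S$. A profinite semigroup
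is \emph{finitely generated} if a finite subset generates a dense
subsemigroup. The minimum ideal of a finite semigroup $T$, which is
completely simple, is denoted $K(T)$.

We use the following pseudovarieties:
\begin{itemize}
\item $\pv{Sl}$: finite semilattices;
\item $\pv{CS}$ and $\pv{CR}$: finite completely simple and finite
  completely regular semigroups;
\item $\pv{LI}$: finite semigroups such that $ese=e$ for all $s$ and all
  idempotents $e$;
\item $\pv{LG}$: finite local groups, that is, finite semigroups $T$
  whose idempotents all lie in $K(T)$.
\end{itemize}
Every pseudovariety contains $\pv{Sl}$ or is contained in $\pv{LG}$. If
$T\in\pv{LG}$, then every product of $|T|$ elements of $T$ has an
idempotent factor, and so lies in $K(T)$. A homomorphism $U\to T$ between
finite semigroups, with $T\in\pv{LG}$, maps $K(U)$ into $K(T)$.

The Mal'cev product $\pv{LI}\malcev\pv V$ is the pseudovariety generated
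by the finite semigroups having a homomorphism into a member of $\pv V$
under which all nonempty preimages of idempotents belong to $\pv{LI}$.

The free pro-$\pv V$ semigroup on $A$ is denoted $\Om AV$. Finite
continuous homomorphic images of pro-$\pv V$ semigroups belong to
$\pv V$. The \emph{$\pv V$-coproduct} of a nonempty family
$(S_i)_{i\in\Lambda}$ of pro-$\pv V$ semigroups is their coproduct $S$ in
the category of pro-$\pv V$ semigroups and continuous homomorphisms. It
exists, and the $S_i$ embed in it and together generate a dense
subsemigroup~\cite[Sec.~3]{AC23}. By the universal properties, $\Om AV$
is the $\pv V$-coproduct of $|A|$ copies of $\Om{\{a\}}V$.

We shall apply two known results, the second one only in the proof of
Theorem~\ref{t:classification}.

\begin{Thm}[\cite{MS}]\label{t:MS}
  If $uv=xy$ in a completely simple semigroup $S$, then $ut=x$ and
  $v=ty$ for some $t\in S^I$.
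\end{Thm}

\begin{Thm}[\cite{AC17}]\label{t:AC}
  The semigroup $\Om AV$ is equidivisible for every finite alphabet $A$
  if and only if $\pv V\subseteq\pv{CS}$ or
  $\pv V=\pv{LI}\malcev\pv V$.
\end{Thm}

\section{Equidivisible homomorphisms}

For a semigroup $S$, consider the quasi-order on $S^I\times S^I$ given by
\[
  (u,v)\le(x,y)\iff ut=x\text{ and }v=ty\text{ for some }t\in S^I.
\]
We denote by $[u,v]$ the class of $(u,v)$ under the associated
equivalence, and we order the classes accordingly. The commuting actions
$r\cdot(u,v)=(ru,v)$ and $(u,v)\cdot r=(u,vr)$ of $S^I$ preserve $\le$,
so they induce actions on classes. Homomorphisms also preserve $\le$.

A \emph{cut} of $s\in S$ is a pair $(u,v)\in S^I\times S^I$ with $uv=s$.
Every cut of $s$ lies between $(I,s)$ and $(s,I)$, and the classes
$[I,s]$ and $[s,I]$ are singletons. Thus $S$ is equidivisible precisely
when any two cuts of the same element are comparable.

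Given a homomorphism $\varphi\colon S\to T$ and $s\in S$, let
\[
  C_\varphi(s)=\{[\varphi(u),\varphi(v)] : (u,v)\text{ is a cut of }s\}.
\]
Say that $\varphi$ is \emph{equidivisible} if $C_\varphi(s)$ is a chain
for every $s\in S$. This is automatic if $S$ or $T$ is equidivisible, and
it is preserved by composition with homomorphisms on either side.

Suppose that $S$ is profinite, $T$ is finite and $\varphi$ is continuous.
The \emph{modulus} $m(\varphi)$ is the least cardinality of a finite
semigroup $U$ for which $\varphi=\theta\circ\psi$, where
$\psi\colon S\to U$ is a continuous homomorphism and
$\theta\colon U\to T$ is an equidivisible homomorphism. If there is no
such $U$, then $m(\varphi)=\infty$. Replacing $U$ by $\psi(S)$, we may
always take $\psi$ onto.

\begin{Lemma}\label{l:compactness}
  Let $S$ be a profinite semigroup.
  \begin{enumerate}
  \item $S$ is equidivisible if and only if every continuous homomorphism
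    from $S$ onto a finite semigroup is equidivisible.
  \item A continuous homomorphism $\varphi$ from $S$ into a finite
    semigroup is equidivisible if and only if $m(\varphi)<\infty$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (1) Only the ``if'' part needs proof. Suppose that $(u,v)$ and $(x,y)$
  are incomparable cuts of the same element. As $\varphi$ runs over the
  continuous homomorphisms from $S$ onto finite semigroups, the closed
  sets
  \[
    \{t\in S^I:\varphi(ut)=\varphi(x),\ \varphi(v)=\varphi(ty)\}
  \]
  form a downward directed family with empty intersection. By
  compactness one of them is empty, say for $\varphi_1$. Exchanging the
  two cuts, we obtain $\varphi_2$ in the same way. The homomorphism
  $(\varphi_1,\varphi_2)$ onto its image is then not equidivisible.

  (2) Only the ``only if'' part needs proof. Let $B$ be the closed set of
  all $(u,v,x,y)\in(S^I)^4$ such that $(\varphi(u),\varphi(v))$ and
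  $(\varphi(x),\varphi(y))$ are incomparable. Let $\psi$ run over the
  continuous homomorphisms onto finite semigroups through which $\varphi$
  factors. The closed sets $\{(u,v,x,y)\in B:\psi(uv)=\psi(xy)\}$ form a
  downward directed family, whose intersection is empty because $\varphi$
  is equidivisible. Hence one of them is empty. For the corresponding
  $\psi$, the homomorphism $\theta$ with $\varphi=\theta\circ\psi$ is
  equidivisible.
\end{proof}

The next lemma provides the concrete examples needed later.

\begin{Lemma}\label{l:words-and-kernel}
  Let the semigroup $S$ be the disjoint union of a free subsemigroup
  $A^+$ and a completely simple ideal $K$. Suppose that, for $a,b\in A$
  and $s,s'\in S^I$, each of the equalities $as=bs'$ and $sa=s'b$ implies
  $a=b$ and $s=s'$. Then $S$ is equidivisible.
\end{Lemma}

\begin{proof}
  First suppose that $as=xy$, with $a\in A$, $x\in S$ and $s,y\in S^I$.
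  If $x\in A^+$, then the first letter of $x$ is $a$. If $x\in K$, then
  $x\in xyS^I\subseteq aS^I$. In both cases $x=ax'$ for some $x'\in S^I$,
  and then $s=x'y$.

  Now let $uv=xy$ in $S^I$. If $u\in A^*$, we show that $(u,v)$ and
  $(x,y)$ are comparable by induction on the length of $u$. This is clear
  if $u=I$ or $x=I$. Otherwise $u=au'$, $x=ax'$ and $u'v=x'y$ by the
  previous paragraph. So $(u',v)$ and $(x',y)$ are comparable, and we
  multiply on the left by $a$. The cases in which $x$, $v$ or $y$ lies in
  $A^*$ follow by symmetry. If all four elements lie in $K$, apply
  Theorem~\ref{t:MS}.
\end{proof}

\section{Liftings to the two-sided connected expansion}

Let $T$ be a finite semigroup. Denote by $T^C$ the finite set of all
chains $\gamma$ of classes of $T^I\times T^I$ that have minimum $[I,t]$
and maximum $[t,I]$ for some $t\in T$, and put $\pi(\gamma)=t$. For
$\gamma,\delta\in T^C$, with $\pi(\gamma)=s$ and $\pi(\delta)=t$, define
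\[
  \gamma\delta=(\gamma\cdot t)\cup(s\cdot\delta).
\]
This is the union of a chain from $[I,st]$ to $[s,t]$ and a chain from
$[s,t]$ to $[st,I]$, so it belongs to $T^C$. The operation is
associative: if $\pi(\varepsilon)=r$, then both bracketings of
$\gamma\delta\varepsilon$ give
$(\gamma\cdot tr)\cup(s\cdot\delta\cdot r)\cup(st\cdot\varepsilon)$.
The homomorphism $\pi\colon T^C\to T$ is equidivisible, since
$[\pi(\gamma),\pi(\delta)]$ belongs to the chain $\gamma\delta$.

A \emph{lifting} of a homomorphism $\varphi\colon S\to T$ is a
homomorphism $\lambda\colon S\to T^C$ such that $\pi\circ\lambda=\varphi$.

\begin{Lemma}\label{l:canonical}
  If $S$ is equidivisible, then $C_\varphi$ is a lifting of $\varphi$.
\end{Lemma}

\begin{proof}
  Clearly $C_\varphi(s)\in T^C$, $\pi(C_\varphi(s))=\varphi(s)$ and
  $C_\varphi(s)C_\varphi(s')\subseteq C_\varphi(ss')$. A cut $(u,v)$ of
  $ss'$ is comparable with $(s,s')$. If $(u,v)\le(s,s')$, then $ut=s$ and
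  $v=ts'$ for some $t\in S^I$, whence
  \[
    [\varphi(u),\varphi(v)]=[\varphi(u),\varphi(t)]\cdot\varphi(s')
    \in C_\varphi(s)\cdot\varphi(s').
  \]
  The other case is dual.
\end{proof}

If $\varphi\colon A^+\to T$ is onto, then the classes of $T^I\times T^I$
are the strongly connected components of the two-sided Cayley graph of
$\varphi$, and $C_\varphi(u)$ is the set of components visited when
reading the word $u$. Therefore $C_\varphi(A^+)$ is the \emph{two-sided
connected expansion} of $T$ with respect to $\varphi$, as defined
in~\cite[Sec.~4]{AC17}. The semigroup $T^C$ is a version of that
expansion which does not depend on generators.

\begin{Prop}\label{p:continuity}
  Let $S$ be a finitely generated equidivisible profinite semigroup and
  let $\varphi\colon S\to T$ be a continuous homomorphism into a finite
  semigroup. Then $C_\varphi$ is continuous. In particular,
  $m(\varphi)\le|T^C|$.
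\end{Prop}

\begin{proof}
  Write $C=C_\varphi$, and let $A$ be a finite subset of $S$ generating a
  dense subsemigroup $\langle A\rangle$. For $\gamma\in T^C$, let
  $X_\gamma=\{s\in\langle A\rangle:C(s)=\gamma\}$. We claim that
  $C(s)=\gamma$ for every $s\in\overline{X_\gamma}$. As the finitely many
  sets $\overline{X_\gamma}$ cover $S$, it will follow that they are the
  fibers of $C$, so that $C$ is continuous.

  Let $s\in\overline{X_\gamma}$. For each $P\in\gamma$, the set of all
  $r\in S$ with $P\in C(r)$ is closed, being the image under
  multiplication of the compact set of pairs $(u,v)$ with
  $[\varphi(u),\varphi(v)]=P$. Hence $\gamma\subseteq C(s)$, and these two
  chains have the same ends. Suppose that there is
  $P\in C(s)\setminus\gamma$. Then $P_1<P<P_2$ for two consecutive
  elements $P_1,P_2$ of $\gamma$.

  Consider the triples $(p,a,q)\in T^I\times A\times T^I$ such that
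  \begin{equation}\label{eq:jump}
    [p,\varphi(a)q]\le P_1\quad\text{and}\quad P_2\le[p\varphi(a),q].
  \end{equation}
  If $a_1\cdots a_n\in X_\gamma$, with $a_i\in A$, then the classes
  $[\varphi(a_1\cdots a_i),\varphi(a_{i+1}\cdots a_n)]$, for
  $0\le i\le n$, form a nondecreasing sequence in $\gamma$ from its
  minimum to its maximum. Taking the first $i$ for which the class is at
  least $P_2$, we see that $a_1\cdots a_n$ belongs to
  $\varphi^{-1}(p)\,a\,\varphi^{-1}(q)$ for a triple
  satisfying~\eqref{eq:jump}, with $a=a_i$. There are finitely many such
  sets and they are closed. So one of them contains both $s$ and some
  $s'\in X_\gamma$. Write $s=xay$ and $s'=x'ay'$, where
  $\varphi(x)=\varphi(x')=p$ and $\varphi(y)=\varphi(y')=q$.

  By Lemma~\ref{l:canonical}, every class in $C(xay)$ is at most
  $[p,\varphi(a)q]$, or is at least $[p\varphi(a),q]$, or belongs to
  $p\cdot C(a)\cdot q$. For $P$, the first two possibilities are excluded
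  by~\eqref{eq:jump}. Thus
  $P\in p\cdot C(a)\cdot q\subseteq C(s')=\gamma$, a contradiction.

  Finally, the factorization $\varphi=\pi\circ C$ gives the bound on
  $m(\varphi)$.
\end{proof}

\begin{Thm}\label{t:lifting}
  The following conditions are equivalent for a profinite semigroup $S$:
  \begin{enumerate}
  \item $S$ is equidivisible;
  \item every continuous homomorphism from $S$ onto a finite semigroup
    $T$ has a lifting $S\to T^C$.
  \end{enumerate}
  If $S$ is finitely generated, then they are also equivalent to:
  \begin{enumerate}
  \item[(3)] every continuous homomorphism from $S$ onto a finite
    semigroup $T$ has a continuous lifting $S\to T^C$.
  \end{enumerate}
\end{Thm}

\begin{proof}
  The implication (1)$\Rightarrow$(2) is Lemma~\ref{l:canonical}. A
  homomorphism that has a lifting is equidivisible, because $\pi$ is.
  Hence (2)$\Rightarrow$(1) follows from Lemma~\ref{l:compactness}.
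  Trivially (3)$\Rightarrow$(2), and Proposition~\ref{p:continuity} gives
  (1)$\Rightarrow$(3) in the finitely generated case.
\end{proof}

Specializing to relatively free semigroups, we recover the description
of equidivisible pseudovarieties by the connected expansion given
in~\cite{AC17}, one alphabet at a time.

\begin{Cor}
  Let $A$ be a finite alphabet and let $\pv V$ be a pseudovariety not
  contained in $\pv{CR}$. Then $\Om AV$ is equidivisible if and only if
  $C_\varphi(A^+)\in\pv V$ for every homomorphism $\varphi$ from $A^+$
  onto a member of $\pv V$.
\end{Cor}

\begin{proof}
  No letter is a product of two elements of $\Om AV$. Otherwise, mapping
  all letters to an arbitrary element $x$ of a member of $\pv V$, we would
  get $x=x^k$ for some $k\ge2$, so that $\pv V\subseteq\pv{CR}$. Hence, if
  $\Phi$ is the continuous extension of $\varphi$ to $\Om AV$, then
  $C_\Phi$ and $C_\varphi$ agree on $A$. If $\Om AV$ is equidivisible,
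  then $C_\Phi$ is a continuous homomorphism with image $C_\varphi(A^+)$,
  which therefore belongs to $\pv V$. Conversely, if
  $C_\varphi(A^+)\in\pv V$, then $C_\varphi$ extends to a continuous
  lifting of $\Phi$, and Theorem~\ref{t:lifting} applies.
\end{proof}

\section{Free products of finite semigroups}

Since continuous liftings need not exist in general, coproducts require
a different tool. This section is devoted to the following amalgamation
property.

\begin{Prop}\label{p:amalgam}
  Suppose that $\pv V=\pv{LI}\malcev\pv V$. Let
  $\theta_j\colon U_j\to T$, for $j$ in a nonempty finite set $J$, be
  equidivisible homomorphisms between members of $\pv V$. Then there are
  $W\in\pv V$, an equidivisible homomorphism $\theta\colon W\to T$, and
  homomorphisms $\iota_j\colon U_j\to W$ such that
  $\theta\circ\iota_j=\theta_j$ for all $j\in J$.
\end{Prop}

We may assume that $|J|\ge2$ and that the $U_j$ are disjoint. Let $F$ be
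their free product, let $\varphi\colon F\to T$ be the homomorphism
extending the $\theta_j$, and write $C=C_\varphi$. Each $w\in F$ has a
unique factorization $w=s_1\cdots s_n$ into \emph{blocks}: each $s_k$
belongs to some $U_j$, and adjacent blocks belong to different factors.
Every cut of $w$ \emph{lies in} some block $s_k\in U_j$, meaning that it
has the form $(s_1\cdots s_{k-1}a,\ bs_{k+1}\cdots s_n)$, with
$a,b\in U_j^I$ and $ab=s_k$.

The \emph{edges} of $w$ are the triples
\[
  \bigl(\varphi(s_1\cdots s_{k-1}),\ s_k,\ \varphi(s_{k+1}\cdots s_n)\bigr)
  \qquad(1\le k\le n).
\]
An edge $(p,s,q)$ has \emph{source} $(p,\varphi(s)q)$ and \emph{target}
$(p\varphi(s),q)$, so the edges of $w$ form a path. An edge is a
\emph{transition edge} if its source and target are in different
classes. Let $E(w)$ be the set of transition edges of $w$. It contains
the first edge of $w$, which is the only one with $p=I$, and the last,
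which is the only one with $q=I$.

\begin{Lemma}\label{l:edges}
  For $w\in F$, the set $C(w)$ is a chain and is determined by $E(w)$.
  The relation $\equiv$ defined by $w\equiv w'$ if $E(w)=E(w')$ is a
  congruence of finite index on $F$.
\end{Lemma}

\begin{proof}
  By the description of the cuts of $w$, the set $C(w)$ is the union,
  over the edges $(p,s,q)$ of $w$, of the sets
  $p\cdot C_{\theta_j}(s)\cdot q$, where $s\in U_j$. As $\theta_j$ is
  equidivisible, each of these sets is a chain from the class of the
  source to the class of the target. So their union is a chain. An edge
  that is not a transition edge contributes a single class, namely that
  of the target of the last transition edge preceding it. Hence the union
  may be taken over $E(w)$.

  There are only finitely many possible edges, so $\equiv$ has finite
  index. By symmetry, it remains to show that $E(ws)$ is determined by
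  $E(w)$ and $s$, for $s\in U_j$. Let $(p_0,r_0,I)\in E(w)$ be the last
  edge of $w$. If $r_0\notin U_j$, then the edges of $ws$ are
  $(p_0\varphi(r_0),s,I)$ and the triples $(p,r,q\varphi(s))$, where
  $(p,r,q)$ is an edge of $w$. If $r_0\in U_j$, then they are
  $(p_0,r_0s,I)$ and the triples $(p,r,q\varphi(s))$, where $(p,r,q)$ is
  an edge of $w$ with $q\ne I$. Since the right action preserves $\le$,
  the triple $(p,r,q\varphi(s))$ can only be a transition edge if
  $(p,r,q)$ is one. So in both cases only the edges in $E(w)$ are needed
  to compute $E(ws)$.
\end{proof}

Define a congruence on $F$ by
\[
  w\sim w'\iff C(\alpha w\beta)=C(\alpha w'\beta)
  \text{ for all }\alpha,\beta\in F^I,
\]
and let $W=F/{\sim}$. By Lemma~\ref{l:edges}, $\sim$ contains $\equiv$,
so $W$ is finite. Since $C(w)$ determines $\varphi(w)$, the homomorphism
$\varphi$ induces a homomorphism $\theta\colon W\to T$. It is
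equidivisible: if $uv\sim xy$, then $[\varphi(u),\varphi(v)]$ and
$[\varphi(x),\varphi(y)]$ both belong to the chain $C(uv)=C(xy)$. The
natural homomorphisms $\iota_j\colon U_j\to W$ satisfy
$\theta\circ\iota_j=\theta_j$. Thus the next two lemmas complete the
proof of Proposition~\ref{p:amalgam}.

\begin{Lemma}
  If $\pv{Sl}\subseteq\pv V$, then $W\in\pv V$.
\end{Lemma}

\begin{proof}
  It suffices to show that $F/{\equiv}$ belongs to $\pv V$. Let $Q$ be the
  Rees quotient of $F$ by the ideal of elements with at least two blocks.
  It embeds in $\prod_jU_j^0$, where $U_j^0$ is $U_j$ with a zero
  adjoined. As $U_j^0$ is a quotient of the product of $U_j$ with the
  two-element semilattice, we have $Q\in\pv V$. The set $E(w)$ determines
  $\varphi(w)$ and the image of $w$ in $Q$, so there is an induced
  homomorphism $F/{\equiv}\to T\times Q$. We check that the nonempty
  preimages of idempotents belong to $\pv{LI}$.

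  The preimage of $(e,s)$ with $s\ne0$ has at most one element. For the
  preimage of an idempotent $(e,0)$, take $x,y\in F$ with at least two
  blocks and $\varphi(x)=\varphi(y)=e$. Write $x=x'x''$, where $x'$ is the
  first block of $x$. In the factorizations
  \[
    x^2yx^2=(xx')(x''yx')(x''x)\quad\text{and}\quad x^3=(xx')(x''x),
  \]
  no blocks merge between the parentheses. The edges of $x^2yx^2$ coming
  from the middle factor form a closed path at
  $(e\varphi(x'),\varphi(x'')e)$, so none of them is a transition edge.
  The remaining edges are those of $x^3$. Hence $x^2yx^2\equiv x^3$. If
  the $\equiv$-class of $x$ is idempotent, this gives $xyx\equiv x$, as
  required.
\end{proof}

\begin{Lemma}
  If $\pv V\subseteq\pv{LG}$, then $W\in\pv V$.
\end{Lemma}

\begin{proof}
  Put $K=K(T)$. We begin with a cancellation property: for
  $a,b,b'\in U_j^I$,
  \begin{equation}\label{eq:cancel}
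    ab=ab'\text{ and }\varphi(a)\notin K\implies\varphi(b)=\varphi(b').
  \end{equation}
  Indeed, $(\varphi(a),\varphi(b))$ and $(\varphi(a),\varphi(b'))$ are
  comparable, through some $t\in T^I$ with $\varphi(a)t=\varphi(a)$. If
  $t\ne I$, then $\varphi(a)=\varphi(a)t^\omega\in K$. So $t=I$, which
  proves~\eqref{eq:cancel}.

  For $w\in F$, let $D(w)$ be the set of pairs $(\varphi(u),\varphi(v))$
  such that $(u,v)$ is a cut of $w$ and $\varphi(u)\notin K$. Let $g\in F$
  have last block $s\in U_j$, and let $g'\in F^I$ be the product of its
  other blocks. Call $g$ \emph{long} if $\varphi(g')\in K$ or
  $s\in K(U_j)$. In either case $\varphi(g)\in K$. We claim that
  \begin{equation}\label{eq:long}
    D(gw)=D(g)\cdot\varphi(w)\qquad\text{if $g$ is long and }w\in F.
  \end{equation}
  The inclusion $\supseteq$ is clear. For the reverse inclusion, write
  $w=s'w'$, where $s'$ is the first block of $w$ if that block belongs to
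  $U_j$, and $s'=I$ otherwise. The blocks of $gw$ are those of $g'$,
  followed by $ss'$, followed by those of $w'$. Let $(u,v)$ be a cut of
  $gw$ with $\varphi(u)\notin K$. It cannot lie in a block of $w'$,
  because $\varphi(g)\in K$. If it lies in a block of $g'$, then it is
  obtained from a cut of $g$ by multiplying on the right by $w$.

  It remains to consider the case $u=g'a$, $v=bw'$, with $a,b\in U_j^I$
  and $ab=ss'$. Neither $\varphi(g')$ nor $\varphi(a)$ belongs to $K$. As
  $g$ is long, we have $s\in K(U_j)$, so $s=ss'd$ for some $d\in U_j^I$.
  Then $(u,bd)$ is a cut of $g$. Moreover, $a\cdot bds'=ss'=ab$, and
  \eqref{eq:cancel} yields $\varphi(bds')=\varphi(b)$. Hence
  $\varphi(bd)\varphi(w)=\varphi(v)$, which proves~\eqref{eq:long}.

  Choose $N$ greater than $|T|$ and than every $|U_j|$. For $x\in F$ and
  $\alpha\in F^I$, the element $g=\alpha x^N$ is long. Indeed, if
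  $x\in U_j$, then the last block of $g$ is a multiple of
  $x^N\in K(U_j)$. If $x$ has at least two blocks, then $x^{N-1}$ is a
  factor of $g'$, so $\varphi(g')\in K$.

  Now let $x,y\in F$ have the same idempotent image $e$ in $T$, let
  $\alpha,\beta\in F^I$, and put $g=\alpha x^N$ and $h=x^N\beta$. We sort
  the cuts $(u,v)$ of $gyh$ into three kinds. By~\eqref{eq:long}, those
  with $\varphi(u)\notin K$ have as their images the pairs in
  $D(g)\cdot e\varphi(h)$. By the dual of~\eqref{eq:long}, the set of
  images of those with $\varphi(v)\notin K$ depends only on $\varphi(g)e$
  and $h$. By Theorem~\ref{t:MS}, the cuts with
  $\varphi(u),\varphi(v)\in K$, of which $(g,yh)$ is one, all yield the
  class $[\varphi(g),e\varphi(h)]$. None of these descriptions involves
  $y$, so $C(gyh)=C(gxh)$. Therefore $x^Nyx^N\sim x^{2N+1}$. It follows
  that $\theta^{-1}(e)$, if nonempty, belongs to $\pv{LI}$. Thus
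  $W\in\pv{LI}\malcev\pv V=\pv V$.
\end{proof}

\section{Finite generation as a necessary hypothesis}

We now construct an equidivisible profinite semigroup for which the
bound in Proposition~\ref{p:continuity} fails. The construction exploits
the classical fact that the Cantor set becomes connected when the two
ends of each of its gaps are identified.

Let $Z$ be the space of binary sequences $z_1z_2\cdots$ and let
$Y=Z\times Z$. For $y,y'\in Y$ and $k\ge0$, write $y\equiv_k y'$ if, in
each of the two coordinates, $y$ and $y'$ have the same first $k$
entries. The alphabet $A$ consists of a letter $c$, of \emph{weight}~$1$,
and of a letter $a_w$, of weight $|w|$, for each binary word $w$ having a
prefix $1^n0$ with $n\ge1$. This number $n$ is determined by $w$. The
letters act on $Y$ by
\[
  c(z,z')=(0z,\,0z'),\qquad
  a_w(z,z')=(w\,i\,(1-i)^\infty,\ 0^{|w|}g).
\]
Here $i=z_{n+1}$, the sequence $(1-i)^\infty$ is constant with entry
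$1-i$, and $g$ is obtained from $z_1z_1'z_2z_2'\cdots$ by deleting the
entry $z_{n+1}$.

\begin{Lemma}\label{l:action}
  \begin{enumerate}
  \item The letters act injectively, with pairwise disjoint images.
  \item The image of a letter of weight at least $k$ is contained in one
    $\equiv_k$-class.
  \item If $a\in A$ and $y\equiv_k y'$, then $a(y)\equiv_{k+1}a(y')$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  The first coordinate of $c(y)$ begins with $0$, and that of $a_w(y)$
  begins with $1$. The latter determines $w$ and $i$, since $i$ is its
  last entry different from its eventual value. The second coordinate
  then determines $g$, and hence $y$. This proves~(1).

  Part~(2) is immediate, and so is~(3) for $a=c$. Let $a=a_w$. If
  $k\le n$, then $k+1\le|w|$ and (3) follows from~(2). If $k>n$, then
  $a(y)$ and $a(y')$ have the same first coordinate, and their second
  coordinates agree in the first $|w|+2k-1\ge k+1$ entries.
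\end{proof}

Extend the action of the letters to a left action of $A^+$, by
$ay=a(y)$, and also to a right action, by $ya=a(y)$. On the disjoint
union $R=A^+\cup(Y\times Y)$, extend concatenation by
\[
  u(y,y')=(uy,y'),\qquad (y,y')u=(y,y'u),\qquad (y,y')(x,x')=(y,x'),
\]
where $u\in A^+$. Let $(y,y')$ act on $Y$ on the left as the constant map
$y$, and on the right as the constant map $y'$. Then $(st)x=s(tx)$ and
$x(st)=(xs)t$ for $s,t\in R$ and $x\in Y$. As an element of $Y\times Y$
is determined by its two actions, the multiplication of $R$ is
associative. The ideal $Y\times Y$ is a rectangular band, and it contains
all idempotents of $R$.

For $k\ge1$, say that $s\in R$ is \emph{$k$-large} if $s\in Y\times Y$,
or $s$ is a word of length at least $k$, or $s$ is a word containing a
letter of weight at least $k$. The $k$-large elements form an ideal with
finite complement. By Lemma~\ref{l:action}, both actions of $R$ preserve
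$\equiv_k$, and if $s$ is $k$-large, then each of the sets $sY$ and $Ys$
lies in one $\equiv_k$-class. Write $s\approx_k t$ if $s=t$, or if $s$
and $t$ are $k$-large and determine the same ordered pair of
$\equiv_k$-classes. By the preceding observations, $\approx_k$ is a
congruence of finite index, and it contains $\approx_{k+1}$. Since $s^k$
is always $k$-large, and $srs\approx_k s$ whenever $s$ is $k$-large, the
quotient $R/{\approx_k}$ belongs to $\pv{LI}$.

The natural map $R\to\varprojlim R/{\approx_k}$ is bijective. Indeed,
consider a decreasing sequence formed by one $\approx_k$-class for each
$k$. Either it is eventually a singleton consisting of a word, or every
term consists of $k$-large elements. In the second case its intersection
is a single element of $Y\times Y$, as no word is $k$-large for all $k$.
We endow $R$ with the topology of the inverse limit. It becomes a
metrizable pro-$\pv{LI}$ semigroup, in which the words are isolated
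points and $Y\times Y$ has the product topology.

\begin{Thm}\label{t:example}
  The pro-$\pv{LI}$ semigroup $R$ is equidivisible. There are continuous
  homomorphisms $\varphi_n$ $(n\ge1)$ from $R$ onto the three-element null
  semigroup $T$ such that $m(\varphi_n)>n$. In particular, $\varphi_n$ has
  no continuous lifting when $n\ge|T^C|$.
\end{Thm}

\begin{proof}
  Equidivisibility follows from Lemmas~\ref{l:words-and-kernel}
  and~\ref{l:action}(1).

  Let $T=\{p,q,0\}$, with all products equal to $0$. Fix $n$ and put
  $w=1^n0$. Let $\varphi_n$ map $a_{w0}$ to $p$, $a_{w1}$ to $q$, and all
  other elements to $0$. This is a continuous homomorphism, because
  letters are isolated and are not products. Suppose that
  $\varphi_n=\theta\circ\psi$, where $\psi\colon R\to U$ is a continuous
  homomorphism and $|U|\le n$. We must show that $\theta$ is not
  equidivisible.

  For $z\in Z$, let $\hat z$ be the element
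  $((z,0^\infty),(0^\infty,0^\infty))$ of $Y\times Y$. As $|U|\le n$, we
  have $\psi(c^n)=\psi(c^nc^\omega)$. Since $c^\omega\in Y\times Y$, the
  product $c^\omega\hat z$ does not depend on $z$. Hence neither does
  $\psi(c^n\hat z)$. In particular, the elements
  \[
    e=\widehat{0^\infty}=c^n\,\widehat{0^\infty}
    \quad\text{and}\quad
    f=\widehat{0^n10^\infty}=c^n\,\widehat{10^\infty}
  \]
  satisfy $\psi(e)=\psi(f)$. For every binary word $v$, the definition of
  the action gives
  \[
    a_{wv}\,e=\widehat{wv01^\infty}
    \quad\text{and}\quad
    a_{wv}\,f=\widehat{wv10^\infty}.
  \]
  Therefore the continuous map $\chi\colon Z\to U$ given by
  $\chi(z)=\psi(\widehat{wz})$ satisfies
  $\chi(v01^\infty)=\chi(v10^\infty)$ for all $v$. By compactness,
  $\chi(z)$ depends only on the first $k$ entries of $z$, for some $k$.
  Two words of length $k$ that are consecutive in the lexicographic order
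  have the form $v01^j$ and $v10^j$. It follows that $\chi$ is constant.

  Consequently $\psi(a_{w0})\psi(e)=\psi(a_{w1})\psi(e)$. The images under
  $\theta$ of these two cuts are $(p,0)$ and $(q,0)$. They are
  incomparable, as $q\notin pT^I$ and $p\notin qT^I$. So
  $m(\varphi_n)>n$. A continuous lifting would give
  $m(\varphi_n)\le|T^C|$, which proves the last assertion.
\end{proof}

\section{Characterization of closure under coproducts}

We first determine when a given coproduct is equidivisible.

\begin{Thm}\label{t:criterion}
  Suppose that $\pv V=\pv{LI}\malcev\pv V$, and let $S$ be the
  $\pv V$-coproduct of a nonempty family $(S_i)_{i\in\Lambda}$ of
  pro-$\pv V$ semigroups. Then $S$ is equidivisible if and only if
  \[
    \sup_{i\in\Lambda}m(\varphi_i)<\infty
  \]
  for every $T\in\pv V$ and every family of continuous homomorphisms
  $\varphi_i\colon S_i\to T$. The ``only if'' part holds for every
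  pseudovariety $\pv V$.
\end{Thm}

\begin{proof}
  Suppose that $S$ is equidivisible. The $\varphi_i$ extend to a
  continuous homomorphism $\varphi\colon S\to T$. Restricting a
  factorization of $\varphi$ to $S_i$, we get
  $m(\varphi_i)\le m(\varphi)$, and $m(\varphi)$ is finite by
  Lemma~\ref{l:compactness}.

  Conversely, let $\varphi$ be a continuous homomorphism from $S$ onto a
  finite semigroup $T$, so that $T\in\pv V$. By hypothesis, its
  restrictions factor as $\varphi|_{S_i}=\theta_i\circ\psi_i$, where
  $\psi_i\colon S_i\to U_i$ is continuous and onto, $\theta_i$ is
  equidivisible, and the cardinalities $|U_i|$ are bounded. Each $U_i$
  belongs to $\pv V$, and up to isomorphism there are only finitely many
  pairs $(U_i,\theta_i)$. Proposition~\ref{p:amalgam} thus provides
  $W\in\pv V$, an equidivisible homomorphism $\theta\colon W\to T$, and
  homomorphisms $\iota_i\colon U_i\to W$ with
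  $\theta\circ\iota_i=\theta_i$ for all $i\in\Lambda$. The homomorphisms
  $\iota_i\circ\psi_i$ extend to a continuous homomorphism
  $\psi\colon S\to W$. We have $\theta\circ\psi=\varphi$, as both sides
  agree on every $S_i$. Hence $\varphi$ is equidivisible, and
  Lemma~\ref{l:compactness} shows that $S$ is equidivisible.
\end{proof}

\begin{Cor}\label{c:finite}
  Suppose that $\pv V=\pv{LI}\malcev\pv V$. If the pro-$\pv V$ semigroups
  $S_i$ are equidivisible and all but finitely many of them are finitely
  generated, then their $\pv V$-coproduct is equidivisible. In
  particular, this holds for every finite family of equidivisible
  pro-$\pv V$ semigroups.
\end{Cor}

\begin{proof}
  In Theorem~\ref{t:criterion}, each $m(\varphi_i)$ is finite by
  Lemma~\ref{l:compactness}, and all but finitely many are at most
  $|T^C|$ by Proposition~\ref{p:continuity}.
\end{proof}

\begin{Cor}\label{c:infinite}
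  If $\pv V$ contains $\pv{LI}$, then the $\pv V$-coproduct of a
  countably infinite family of copies of $R$ is not equidivisible.
\end{Cor}

\begin{proof}
  Use the homomorphism $\varphi_n$ of Theorem~\ref{t:example} on the
  $n$-th copy, and apply the ``only if'' part of
  Theorem~\ref{t:criterion}.
\end{proof}

Say that $\pv V$ has \emph{bounded index} if it satisfies
$x^n=x^nx^\omega$ for some $n\ge1$. For instance, $\pv{CS}$ is a
subpseudovariety of $\pv{LG}$ of bounded index. We can now identify all
pseudovarieties for which coproducts preserve equidivisibility.

\begin{Thm}\label{t:classification}
  Let $\pv V$ be a pseudovariety of semigroups and let $\mathcal E$ be the
  class of equidivisible pro-$\pv V$ semigroups.
  \begin{enumerate}
  \item $\mathcal E$ is closed under finite $\pv V$-coproducts if and only
    if $\pv V=\pv{LI}\malcev\pv V$ or $\pv V$ is a subpseudovariety of
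    $\pv{LG}$ of bounded index.
  \item $\mathcal E$ is closed under arbitrary $\pv V$-coproducts if and
    only if $\pv V$ is a subpseudovariety of $\pv{LG}$ of bounded index.
  \end{enumerate}
\end{Thm}

\begin{proof}
  Suppose that $\pv V\subseteq\pv{LG}$ satisfies $x^n=x^nx^\omega$, and let
  $S\in\mathcal E$. Assume that there is $a\in S\setminus S^2$. If
  $as=as'$, with $s,s'\in S^I$, then the cuts $(a,s)$ and $(a,s')$ are
  comparable through some $t\in S^I$ with $at=a$. This forces $t=I$, and so
  $s=s'$. Cancelling $a$ repeatedly in $a^n=a^na^\omega$, we get
  $a=aa^\omega\in S^2$, which is absurd. Hence $S=S^2$, and every element
  of $S$ is a product of arbitrarily many factors. So every homomorphism
  from $S$ into a semigroup $T\in\pv{LG}$ takes its values in $K(T)$. It
  follows that every finite continuous image $T$ of a $\pv V$-coproduct of
  members of $\mathcal E$ is generated by elements of $K(T)$, and thus is
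  completely simple. By Theorem~\ref{t:MS} and
  Lemma~\ref{l:compactness}, the coproduct is equidivisible. Together with
  Corollary~\ref{c:finite}, this proves both ``if'' parts.

  From now on, suppose that $\mathcal E$ is closed under finite
  $\pv V$-coproducts and that $\pv V$ is not a subpseudovariety of
  $\pv{LG}$ of bounded index. We claim that $\pv V$ does not have bounded
  index. We may assume that $\pv V\not\subseteq\pv{LG}$, so that
  $\pv{Sl}\subseteq\pv V$. The $\pv V$-coproduct $S$ of two trivial
  semigroups $\{e\}$ and $\{f\}$ is equidivisible, and it maps
  continuously onto the free semilattice on $\{e,f\}$. The preimage of $e$
  under this map is open and meets the dense subsemigroup generated by $e$
  and $f$ only in $e$. So this preimage is $\{e\}$, and $e$ is its own
  only factor in $S$. The same holds for $f$.

  Let $efs=efs'$, with $s,s'\in S^I$. Comparing the cuts $(e,fs)$ and
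  $(e,fs')$, and exchanging $s$ and $s'$ if necessary, we find $t\in S^I$
  with $et=e$ and $fs=tfs'$. Thus $t\in\{I,e\}$. If $t=e$, then the cuts
  $(f,s)$ and $(e,fs')$ are comparable, so one of $e$ and $f$ is a factor
  of the other, which is false. Hence $fs=fs'$. Symmetrically, $fes=fes'$
  implies $es=es'$. Applying these two rules alternately to an equality
  $(ef)^n=(ef)^n(ef)^\omega$, we would obtain $f=f(ef)^\omega$, making $e$
  a factor of $f$. This proves the claim.

  The monogenic profinite semigroup $\Om{\{a\}}V$ is the union of the set
  of powers $a^k$, with $k\ge1$, and of its minimum ideal, which is a
  group $G$. As $\pv V$ does not have bounded index, no power of $a$ lies
  in $G$, and so the powers of $a$ are distinct. Multiplication by $a$ is
  injective on $a^*$ and on $G$, and it maps each of these sets into
  itself. By Lemma~\ref{l:words-and-kernel}, $\Om{\{a\}}V$ belongs to
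  $\mathcal E$. Hence so does $\Om AV$, for every finite alphabet $A$.
  Since $\pv V\not\subseteq\pv{CS}$, Theorem~\ref{t:AC} gives
  $\pv V=\pv{LI}\malcev\pv V$, which completes the proof of~(1).

  In particular, $\pv V$ contains $\pv{LI}$. So $R\in\mathcal E$, and
  Corollary~\ref{c:infinite} shows that $\mathcal E$ is not closed under
  countable $\pv V$-coproducts. This completes the proof of~(2).
\end{proof}

\end{document}
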